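\documentclass[]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\subjclass[2020]{Primary 57K45; Secondary 57K12.}
\keywords{Bridge number, bridge trisection, surface knot, connected sum, meridional rank}

\title[The bridge number of surface knots and connected sums]
{The bridge number of surface knots and connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

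\begin{abstract}
Schubert proved that the bridge number of classical knots, reduced by one, is additive
under connected sum. We prove that this fails for $2$-knots in $S^4$, both for the bridge
number of Meier and Zupan and for the least number of local minima: a summand of
arbitrarily large bridge number can leave the bridge number unchanged.
We also prove that every surface knot satisfies the meridional rank conjecture after
finitely many trivial $1$-handles are added, and that the meridional rank and the Euler
characteristic then determine its bridge number.
Both results come from a way of attaching $1$-handles to bridge trisections.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it surface link} we mean a closed smooth surface in $S^4$, not necessarily
orientable. A connected one is a {\it surface knot}, and a sphere is a {\it $2$-knot}.
We study three invariants of a surface knot $\mK$.
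The {\it bridge number} $b(\mK)$ of Meier and Zupan \cite{MZ17} is the least $b$ for which
$\mK$ has a $b$-bridge trisection.
The {\it Morse bridge number} $\beta(\mK)$ is the least number of local minima of the height
function on a surface in Morse position isotopic to $\mK$.
The {\it meridional rank} $\mu(\mK)$ is the least number of meridians which generate
$G(\mK)=\pi_1(S^4\setminus \mK)$. They satisfy
\begin{equation}
\label{eq: lower}
b(\mK)\ \geq\ 3\beta(\mK)-\chi(\mK)\ \geq\ 3\mu(\mK)-\chi(\mK).
\end{equation}
The bridge numbers of many twist spun knots were found in \cite{MZ17, ST20, JP21}
by estimates of this kind. In particular, Sato and Tanaka \cite{ST20} counted kei colorings,
whose number bounds $\mu$ from below, to show that every integer $n\geq 4$ is a bridge number.

A basic problem is to understand these invariants under connected sum. We always have
\begin{equation}
\label{eq: subadditive}
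\begin{aligned}
b(\mK_1\cs\mK_2)&\leq b(\mK_1)+b(\mK_2)-1,\\
\beta(\mK_1\cs\mK_2)&\leq \beta(\mK_1)+\beta(\mK_2)-1,
\end{aligned}
\end{equation}
and for classical knots the corresponding inequality is an equality by Schubert's theorem
\cite{Sch54}. Equality can fail for non-orientable surfaces, because a trivial projective
plane can absorb a non-trivial $2$-knot \cite{Vir73}. The orientable case has remained open.
Building on examples of Maeda \cite{Mae77} and Kanenobu \cite{Kan96},
Joseph and Pongtanapaisan \cite{JP21} showed that $\mu-1$ is not additive for $2$-knots.
They deduced that either $\beta-1$ is not additive, or the {\it meridional rank conjecture}
$\beta=\mu$ is false for $2$-knots.
(For recent examples in which both are additive, see \cite[Proposition~10.7]{Jab26}.)
Our first aim is to show that Schubert's theorem fails for $2$-knots, and that a summand may
contribute nothing at all.

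\begin{theorem}
\label{thm: main}
For any integer $n\geq 1$, there exist $2$-knots $\mK_1$ and $\mK_2$ such that
\[
b(\mK_1\cs\mK_2)=b(\mK_1)=3(n+1)^2-2
\quad\text{and}\quad
b(\mK_2)=3n^2+1.
\]
\end{theorem}

Note that $b(\mK_2)/b(\mK_1)$ tends to $1$. For the Morse bridge number, every value from
the larger of the two summands up to the bound \eqref{eq: subadditive} occurs.

\begin{theorem}
\label{thm: Morse}
Let $p_1,p_2,q$ be positive integers with $\max\{p_1,p_2\}\leq q\leq p_1+p_2-1$.
Then there exist $2$-knots $\mK_1$ and $\mK_2$ such that
\[
\beta(\mK_1)=p_1,\quad \beta(\mK_2)=p_2 \quad\text{and}\quad \beta(\mK_1\cs\mK_2)=q.
\]
In particular, a connected sum of two non-trivial $2$-knots can have only two local minima.
\end{theorem}

All of these examples have $\beta=\mu$. Our second aim is to show that this equality, and
indeed equality throughout \eqref{eq: lower}, holds stably for every surface knot.
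We write $T$ for the trivial torus, and $n\mK$ for the connected sum of $n$ copies of $\mK$.
Taking the connected sum with $T$ changes neither the group nor its meridians.

\begin{theorem}
\label{thm: stable}
For any surface knot $\mK$, we have the following equalities:
\begin{itemize}
\item $\beta(\mK\cs nT)=\mu(\mK)$ for all $n\geq \beta(\mK)-1$, and
\item $b(\mK\cs nT)=3\mu(\mK)-\chi(\mK)+2n$ for all $n\geq b(\mK)+\chi(\mK)-3$.
\end{itemize}
\end{theorem}

If positive genus is allowed, this gives a collapse for any number of summands.

\begin{cor}
\label{cor: many}
Let $p_1,\dots,p_r,q$ be positive integers with
$\max_i p_i\leq q\leq \sum_i p_i-(r-1)$. Then there exist orientable surface knots
$\mK_1,\dots,\mK_r$ with $\beta(\mK_i)=p_i$ and $\beta(\mK_1\cs\cdots\cs\mK_r)=q$.
Moreover, each $\mK_i$ and their sum satisfy $b=3\beta-\chi$.
\end{cor}

\begin{proof}
By \cite[Theorem~1.3]{JP21}, there are $2$-knots $\mK'_1,\dots,\mK'_r$ with
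$\mu(\mK'_i)=p_i$ and $\mu(\mK'_1\cs\cdots\cs\mK'_r)=q$.
Put $\mK_i=\mK'_i\cs nT$ with $n$ large, and apply Theorem~\ref{thm: stable}.
\end{proof}

We remark that the tori cannot be omitted from the second formula of
Theorem~\ref{thm: stable}. Miyazawa \cite{Miy23} found a smoothly knotted projective plane
whose group has order two. It has $3\mu-\chi=2$, whereas $b\geq 4$ by
\cite[Theorem~1.8]{MZ17}. We do not know whether they can be omitted from the first formula.

Theorem~\ref{thm: stable} also bears on \cite[Question~5.2]{MZ17}, which asks when the
$m$-twist spin $\mS_m(K)$ of a classical knot $K$ has bridge number $3b(K)-2$.
We do not settle that question, but its stable form becomes purely algebraic:
the equality $b(\mS_m(K)\cs nT)=3b(K)-2+2n$ holds for all $n\geq 0$ if and only if
$\mu(\mS_m(K))=b(K)$. For $m=0$, it is therefore equivalent to the classical meridional rank
conjecture of Cappell and Shaneson \cite[Problem~1.11]{Kir97} for $K$.

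Finally, we describe the method. In Section~\ref{sec: handles}, we show that a $1$-handle
removes a disk from a bridge trisection whenever the word read along its core does not involve
the meridian of that disk. Since a $1$-handle depends only on the homotopy class of its core,
we may first rewrite this word by any relation of the group.
In Section~\ref{sec: sums}, we take a ribbon $2$-knot whose $1$-handle involves a meridian $x$
only through $x^2$, and we rewrite it by a relation $x^2=y^2$ of the other summand.
The use of such relations to lower the rank of an amalgamated product is the idea behind
\cite{Mae77, Kan96, JP21}. What is new here is its geometric realization.

\section{Bridge trisections and 1-handles}
\label{sec: handles}

In this section, we introduce three moves on bridge trisections, and use them to prove
Theorem~\ref{thm: stable}.

\subsection{A review of bridge trisections}

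Let $S^4=X_1\cup X_2\cup X_3$ be the standard decomposition into three $4$-balls, in which
$B_{ij}=X_i\cap X_j$ is a $3$-ball and $\Sigma=X_1\cap X_2\cap X_3$ is a $2$-sphere.
A {\it trivial disk system} in a $4$-ball is a union of disjoint properly embedded disks
which can be isotoped together into the boundary, relative to their boundaries.

\begin{defi}[\cite{MZ17}]
A surface link $\mK$ is in {\it $b$-bridge trisected position of type $(c_1,c_2,c_3)$} if
\begin{enumerate}
\item each $\mD_i=\mK\cap X_i$ is a trivial disk system with $c_i$ disks, and
\item each $\mK\cap B_{ij}$ is a trivial tangle with $b$ strands.
\end{enumerate}
A {\it bridge trisection} of a surface link is such a position of a surface isotopic to it.
\end{defi}

We put $L_i=\partial\mD_i$, and call the points of $\mK\cap\Sigma$ the {\it bridge points}.
Counting cells gives
\begin{equation}
\label{eq: Euler}
b=c_1+c_2+c_3-\chi(\mK),
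\end{equation}
so we record only the type. The three indices may be permuted cyclically.
We use the following facts from \cite{MZ17}.

\begin{itemize}
\item[(B1)] The least value of $c_1$ among the bridge trisections of a surface knot $\mK$ is
$\beta(\mK)$. For any bridge trisection of a surface link $\mK$, the map
$\pi_1(\partial X_1\setminus L_1)\to G(\mK)$ is surjective \cite[Section~3]{MZ17}.
\item[(B2)] The trivial $2$-knot $U$ and the torus $T$ have bridge trisections of type
$(1,1,1)$, and $\mS_m(K)$ has one of type $(b(K),b(K),b(K))$.
Bridge trisections of types $(c_i)$ and $(c'_i)$ give one of type $(c_i+c'_i)$ for the split
union, and one of type $(c_i+c'_i-1)$ for the connected sum
\cite[Sections~2, 4 and 5]{MZ17}.
\item[(B3)] A bridge sphere for a trivial link is the split sum of bridge spheres for its
components. That is, the components lie in disjoint $3$-balls, each of which meets the bridge
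sphere in one disk. See \cite{BS05} and the proof of \cite[Proposition~2.3]{MZ17}.
\item[(B4)] Two trivial disk systems with the same boundary are isotopic relative to the
boundary. See \cite{Kam02} and \cite[Proposition~2.4]{MZ17}.
\end{itemize}

The inequalities \eqref{eq: lower} and \eqref{eq: subadditive} follow from (B1), (B2) and
\eqref{eq: Euler}. We will often use the following consequence: if a surface knot $\mK$ has a
bridge trisection of type $(c,c,c)$ and $\mu(\mK)\geq c$, then
\begin{equation}
\label{eq: sharp}
\mu(\mK)=\beta(\mK)=c \quad\text{and}\quad b(\mK)=3c-\chi(\mK).
\end{equation}

\subsection{A review of 1-handles}

Fix a base point $*$ in the exterior $E$ of a surface link $\mK$.
Following \cite{Joy82}, a {\it noose} is a homotopy class of paths in $E$ from $*$ to
$\partial E$, where the terminal point may move in $\partial E$.
The group $G(\mK)$ acts on the nooses, and it is transitive on those which end at a given
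component. A noose $\xi$ determines a meridian $x\in G(\mK)$ up to inversion, and the
meridian of $g\xi$ is $gxg^{-1}$. When $\mK$ is oriented, we take positive meridians.

A {\it $1$-handle} attached to $\mK$ is an embedded $[0,1]\times D^2$ which meets $\mK$
exactly in $\{0,1\}\times D^2$. {\it Surgery} along it replaces these two disks with the
annulus $[0,1]\times\partial D^2$. We say that the $1$-handle {\it joins} the nooses $\xi$
and $\eta$ if its core is homotopic to the path $\xi^{-1}\eta$, with ends moving in
$\partial E$. It then also joins $g\xi$ and $g\eta$ for every $g\in G(\mK)$.
Given orientations of $\mK$ near the two ends, the $1$-handle is {\it coherent} if they extend
over the annulus. The following facts are standard; see \cite{HK79, Boy88, Kam14}.

\begin{itemize}
\item[(H1)] Up to isotopy, the result of surgery depends only on the homotopy class of the
core and on whether the $1$-handle is coherent. Here the local orientations are carried along
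the homotopy. Thus there are two surgeries joining $\xi$ and $\eta$.
When $\mK$ is oriented, we write $h(\xi,\eta)$ for the coherent $1$-handle.
\item[(H2)] Let $\mK'$ be the result of surgery. By general position, paths and their
homotopies can be pushed off the $1$-handle. Hence nooses of $\mK$ give nooses of $\mK'$,
which we denote by the same letters, and there is a surjection $G(\mK)\to G(\mK')$.
For $h(\xi,\eta)$, this surjection adds exactly one relation, which equates the meridians of
$\xi$ and $\eta$.
\item[(H3)] If $\mK$ is a surface knot, then one of the two surgeries joining $\xi$ to itself
gives $\mK\cs T$.
\item[(H4)] Suppose that a $4$-ball meets $\mK$ only in a component which is a trivial
$2$-knot, and that the core crosses the boundary of this ball exactly once.
Then the result of surgery is isotopic to $\mK$ with that component deleted.
\end{itemize}

\subsection{Splitting systems}

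We now attach a list of nooses to the disks in $X_1$. Take the base point $*$ on $\Sigma$.

\begin{defi}
A {\it splitting system} for a bridge trisection of type $(c,c_2,c_3)$ is a list of disjoint
$3$-balls $Q_1,\dots,Q_c\subset\partial X_1\setminus\{*\}$ such that each $Q_k$ contains one
component of $L_1$ in its interior and meets $\Sigma$ in one properly embedded disk.
\end{defi}

Splitting systems exist by (B3). Let $\xi_k$ be the noose given by a path in
$\partial X_1\setminus L_1$ which runs from $*$ to the component $L_1\cap Q_k$ and avoids the
other balls. It does not depend on the path, since the complement of that component and of the
other balls has cyclic fundamental group, generated by a meridian.
The meridians $x_1,\dots,x_c$ of these nooses come from a free basis of
$\pi_1(\partial X_1\setminus L_1)$, so they generate $G(\mK)$ by (B1).

We call a list $(\xi_1,\dots,\xi_c)$ of nooses of $\mK$ {\it $(c_2,c_3)$-realizable} if it
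arises in this way from some bridge trisection of $\mK$ of type $(c,c_2,c_3)$.
The order of the list is irrelevant.

\begin{prop}
\label{prop: moves}
Let $(\xi_1,\dots,\xi_c)$ be a $(c_2,c_3)$-realizable list of nooses of a surface link $\mK$,
with meridians $x_1,\dots,x_c$. Then the following lists are also $(c_2,c_3)$-realizable:
\begin{enumerate}
\item the list $(\xi_1,\dots,\xi_{c-1},g\xi_c)$ for $\mK$, where $g$ is any element of the
subgroup generated by $x_1,\dots,x_{c-1}$,
\item the list $(\xi_1,\dots,\xi_c,\xi_c)$ for $\mK$, and
\item the list $(\xi_1,\dots,\xi_{c-1})$ for $\mK'$, where $c\geq 2$ and $\mK'$ is obtained
from $\mK$ by either of the two surgeries joining $\xi_{c-1}$ and $\xi_c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We change only the splitting system. Put $L'=L_1\setminus Q_c$.
The group $\pi_1(\partial X_1\setminus L')$ is free on $x_1,\dots,x_{c-1}$, and removing the
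ball $Q_c$ does not change it. Since $\Sigma$ is a bridge sphere for $L'$, every element of
this group is represented by a loop in $\Sigma\setminus L'$.
Choose a path $\lambda$ in $\Sigma$ from $*$ to $Q_c$ which avoids the other balls, and a loop
$\ell$ in $\Sigma\setminus(L'\cup\{*\})$ such that $\lambda\ell\lambda^{-1}$ represents $g$.

Shrink $Q_c$ to a small ball centered on $\Sigma$, drag it once around $\ell$, and expand it
again. This extends to an ambient isotopy of $\partial X_1$ which preserves $\Sigma$ and
fixes $*$ and a neighborhood of $L'$. We may assume that the final map $f$ is the identity on
$Q_c$. Then $f(L_1)=L_1$, and $f(Q_1),\dots,f(Q_c)$ is a splitting system whose nooses are the
$f(\xi_k)$.

For $k<c$, represent $\xi_k$ by a path which avoids $Q_c$. Its image under $f$ also avoids
$Q_c$. The two paths are homotopic in $\partial X_1\setminus L'$, and hence in
$\partial X_1\setminus(L'\cup Q_c)$. Thus $f(\xi_k)=\xi_k$. In the same way, $f(\lambda)$ is
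homotopic to $\lambda\ell$, and so $f(\xi_c)=g\xi_c$.

\smallskip
For (2) and (3), we use a common local modification. Write a tubular neighborhood of $\Sigma$
as $\Sigma\times D^2$. Here $D^2$ is divided into sectors $Y_1,Y_2,Y_3$ by radii $r_{ij}$, so
that $X_i$ and $B_{ij}$ meet the neighborhood in $\Sigma\times Y_i$ and
$\Sigma\times r_{ij}$, and $\mK$ meets it in the fibers over the bridge points.
Let $\Delta\subset\Sigma\setminus\{*\}$ be a disk which contains $s$ bridge points, where
$s=1$ or $2$, and let $J$ be a properly embedded arc in $\Delta$ through them.
Put $N=\Delta\times D^2$.

Mark $s+2$ points $1,\dots,s+2$ in order on $J$. For $1\leq a\leq s+1$, let $t_a$ be the
crossingless tangle in the rectangle $J\times r_{ij}$ in which one arc joins the points $a$
and $a+1$, and $s$ arcs join the remaining points to the points of $\mK$ on the opposite side.
Suppose that we replace $\mK\cap(J\times r_{ij})$ with one of the $t_a$ for each of the three
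radii. This moves end points and adds one small boundary-parallel arc, so the three tangles in
the $B_{ij}$ remain trivial. The new arcs, together with $\mK\cap\partial N$, form disjoint
circles on the boundary of each $3$-ball $J\times Y_i$. We fill these circles with disjoint
properly embedded disks in $J\times Y_i$. The union of all these disks is a surface $A$ in the
$3$-ball $W=J\times D^2$, with $\partial A=\mK\cap\partial N$. We replace $\mK\cap N$ with $A$.

Observe that if the two tangles next to $Y_i$ are $t_a$ and $t_{a+1}$, then their union is
isotopic in the plane to the original $s$ straight strands. This isotopy extends over
$J\times Y_i$, carrying the new disks to the old ones, and then over $\Delta\times Y_i$.
In this case, the new disk system in $X_i$ is therefore trivial and has $c_i$ disks.

\smallskip
(2) This is the simplest stabilization of \cite[Section~6]{MZ17}.
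Let $\Delta$ be a small disk around a bridge point in $Q_c$. Put $t_1$ in $B_{12}$ and in
$B_{31}$, and put $t_2$ in $B_{23}$. The surface $A$ is connected and has $6$ vertices, $9$
edges and $4$ faces. So it is a disk in the $3$-ball $W$, and $\mK$ changes by an isotopy
supported in $N$. By the observation, $c_2$ and $c_3$ are unchanged, while $\mD_1$ gains one
small boundary-parallel disk.

Let $Q_{c+1}\subset Q_c$ be a small ball around the boundary of this disk. Remove from $Q_c$
a neighborhood of the union of $Q_{c+1}$ and an arc in $\Sigma$ which joins it to
$\partial Q_c$ and misses the bridge points. We obtain a splitting system. Its last noose is
represented by a path which avoids $Q_1,\dots,Q_{c-1}$ and ends in $N$.
Since $(N,A)$ is a trivial disk pair, this noose is $\xi_c$.

\smallskip
(3) Choose bridge points $p\in Q_{c-1}$ and $q\in Q_c$. Join them by an embedded arc
$\gamma\subset\Sigma$ which crosses each of $\partial Q_{c-1}$ and $\partial Q_c$ once, and
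misses $*$, the other bridge points and the other balls. Then $\gamma$ is homotopic to
$\xi_{c-1}^{-1}\xi_c$. Let $\Delta$ be a thin neighborhood of $\gamma$, and take
$J\supset\gamma$. Put $t_1$ in $B_{12}$, $t_2$ in $B_{23}$ and $t_3$ in $B_{31}$.

We first identify the new surface. There is one disk of $A$ in $J\times Y_1$, and there are
two in each of $J\times Y_2$ and $J\times Y_3$. The surface $A$ is connected, has two boundary
circles, and has $10$ vertices, $15$ edges and $5$ faces. Hence it is an annulus.
Its union with the two disjoint disks in $\partial W$ bounded by $\partial A$ is a sphere,
which bounds a ball in $W$. It follows that, up to isotopy in $W$, the annulus $A$ is obtained
from $\{p,q\}\times D^2$ by surgery along a $1$-handle contained in $\gamma\times D^2$.
The core of this $1$-handle is homotopic to $\gamma$, so it joins $\xi_{c-1}$ and $\xi_c$.

Both surgeries occur. Indeed, orient the two disks of $\mD_1$ whose boundaries lie in
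$Q_{c-1}$ and $Q_c$. Our $1$-handle is coherent exactly when their boundaries cross $\Sigma$
in opposite directions at $p$ and $q$. The circle $L_1\cap Q_c$ crosses $\Sigma$ in both
directions, so we obtain either case by the choice of $q$.

Next we check that the new surface is in bridge trisected position. The observation applies to
$X_2$ and $X_3$. In $\partial X_1$, the union of $t_1$ and $t_3$ is the result of band surgery
on the two straight strands. So the new system $\mD'_1$ is obtained from $\mD_1$ by attaching
a thin band $v\subset\partial X_1$ with core $\gamma$, and pushing the interior of $v$ into
$X_1$.

Choose a spanning disk $E_k$ for $L_1\cap Q_k$ in the interior of each $Q_k$. We may assume
that the interior of $E_k$ misses $\gamma$. For if not, then $k$ is $c-1$ or $c$, and we take
the intersection point nearest to $\partial Q_k$ along $\gamma$. A parallel copy of the sphere
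$\partial Q_k$ meets $\gamma$ once, and piping $E_k$ to it along $\gamma$ gives a spanning
disk with one intersection point fewer. By (B4), the system $\mD_1$ is obtained by pushing
these disks $E_k$ into $X_1$. Therefore $\mD'_1$ is obtained by pushing in the disjoint
embedded disks
\[
E_1,\ \dots,\ E_{c-2},\ E_{c-1}\cup v\cup E_c,
\]
and it is a trivial disk system with $c-1$ disks.

Finally, the balls $Q_1,\dots,Q_{c-2}$ and a regular neighborhood of
$Q_{c-1}\cup(N\cap\partial X_1)\cup Q_c$ form a splitting system. The paths which define
$\xi_1,\dots,\xi_{c-1}$ can be chosen to miss $N$, and then they also define the nooses of
this system.
\end{proof}

The next corollary extends the construction of bridge trisections of ribbon surfaces in
\cite{JMMZ22}.

\begin{cor}
\label{cor: handle}
If a surface link $\mK$ has a bridge trisection of type $(c_1,c_2,c_3)$, then so does every
surface link obtained from $\mK$ by surgery along a $1$-handle.
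\end{cor}

\begin{proof}
Let $(\xi_1,\dots,\xi_{c_1})$ be given by a splitting system. Every component of $\mK$
contains a disk of $\mD_1$. Hence the $1$-handle joins $\xi_k$ and $g\xi_l$ for some $k,l$ and
some $g\in G(\mK)$. Add a second copy of $\xi_l$ to the list by
Proposition~\ref{prop: moves}(2). The original meridians generate $G(\mK)$, so we can change
this copy to $g\xi_l$ by (1). Now (3) performs the surgery and removes $g\xi_l$ from the list.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: stable}}

We treat the three $4$-balls one at a time.

\begin{lem}
\label{lem: one sector}
If a surface knot $\mK$ has a bridge trisection of type $(c_1,c_2,c_3)$, then
$\mK\cs(c_1-1)T$ has a bridge trisection of type $(\mu(\mK),c_2,c_3)$.
\end{lem}

\begin{proof}
Let $(\xi_1,\dots,\xi_{c_1})$ be given by a splitting system. Put $\mu=\mu(\mK)$, and take
nooses $\eta_1,\dots,\eta_\mu$ whose meridians generate $G(\mK)$. The group is transitive on
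nooses, so after translating all $\eta_j$ by one element we may assume that $\eta_1=\xi_1$.
For each $j\geq 2$, we add a copy of $\xi_1$ to the list and change it to $\eta_j$, using
Proposition~\ref{prop: moves}(2) and (1). Thus
\[
(\eta_1,\dots,\eta_\mu,\xi_2,\dots,\xi_{c_1})
\]
is $(c_2,c_3)$-realizable.

Suppose that $c_1\geq 2$. Since the meridians of the $\eta_j$ generate the group, we can
change $\xi_{c_1}$ to $\eta_1$ by (1). We then apply (3) to the two copies of $\eta_1$,
choosing the surgery given by (H3). It follows that
$(\eta_1,\dots,\eta_\mu,\xi_2,\dots,\xi_{c_1-1})$ is $(c_2,c_3)$-realizable for $\mK\cs T$.
By (H2), the meridians of the $\eta_j$ generate the new group as well. After $c_1-1$ such
steps, only $\eta_1,\dots,\eta_\mu$ remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: stable}]
Put $\mu=\mu(\mK)$, and recall that $\mu(\mK\cs nT)=\mu$ for all $n$. By (B2), taking a
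further connected sum with $T$ preserves the type of a bridge trisection.

Apply Lemma~\ref{lem: one sector} to a bridge trisection with $c_1=\beta(\mK)$. By (B1), we
obtain $\beta(\mK\cs nT)\leq\mu$ for $n\geq\beta(\mK)-1$, and the first equality follows from
\eqref{eq: lower}.

Next, start from a bridge trisection with $b=b(\mK)$, and apply Lemma~\ref{lem: one sector}
three times, permuting the indices cyclically. We see that $\mK\cs nT$ has a bridge
trisection of type $(\mu,\mu,\mu)$ whenever
\[
n\geq c_1+c_2+c_3-3=b(\mK)+\chi(\mK)-3.
\]
The second equality now follows from \eqref{eq: sharp}.
\end{proof}

\section{Connected sums of 2-knots}
\label{sec: sums}

In this section, we prove Theorems~\ref{thm: main} and \ref{thm: Morse}. To stay among
$2$-knots, we let the $1$-handle of a ribbon summand take the place of the trivial $1$-handles
used above. All surfaces in this section are oriented, and all $1$-handles are coherent.

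\subsection{The summands}

When we add trivial $2$-knots to a surface link $\mK$ by split union, we place them in
disjoint small $4$-balls near $*$. Each has a {\it standard noose}, given by a short path from
$*$ which enters its ball once and misses the other balls. The new group is the free product
of $G(\mK)$ and the free group on the meridians of the standard nooses.

Let $\mJ$ be the spun trefoil, and let $\mS$ be the $2$-twist spun trefoil. By \cite{Zee65},
their groups have the following presentations, whose generators are meridians:
\[
G(\mJ)=\langle x,y\mid xyx=yxy\rangle,\qquad
G(\mS)=\langle x,y\mid xyx=yxy,\ x^2=y^2\rangle.
\]
Since $x^2$ is central in $G(\mS)$, any two meridians of $\mS$ have the same square.

Next, take the split union of two trivial $2$-knots, with standard nooses $\xi,\zeta$ and
meridians $x,z$. Let $\mR$ be the ribbon $2$-knot obtained by surgery along
$h(\xi,z^{-1}x^2\zeta)$. By (H2), we have
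\[
G(\mR)=\langle x,z\mid zxz^{-1}=x^2zx^{-2}\rangle.
\]
By (B2) and Corollary~\ref{cor: handle}, each of $\mJ$, $\mS$ and $\mR$ has a bridge
trisection of type $(2,2,2)$.

\begin{lem}
\label{lem: sum with R}
Let $\xi$ be any noose of a surface knot $\mK$, with meridian $x$. Let $\zeta$ be the standard
noose of $U$ in $\mK\sqcup U$, with meridian $z$. Then surgery on $\mK\sqcup U$ along
$h(\xi,z^{-1}x^2\zeta)$ gives $\mK\cs\mR$.
\end{lem}

\begin{proof}
Represent $\xi$ and $\zeta$ by embedded arcs, and take a regular neighborhood of their union
with the ball around $U$. This is a $4$-ball which contains $U$ and meets $\mK$ in a trivial
disk. The $1$-handle can be taken inside it. After surgery, this $4$-ball and the disk in it
form the pair obtained from $(S^4,\mR)$ by removing a trivial disk pair.
\end{proof}

To bound the meridional ranks of sums of these knots, we count colorings as in \cite{ST20},
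using Alexander quandles in place of keis.

\begin{lem}
\label{lem: colorings}
For any integers $i,j,k\geq 0$, we have
\[
\mu(i\mS\cs j\mR\cs k\mJ)\geq 1+\max\{i,j\}+k.
\]
\end{lem}

\begin{proof}
Let $F$ be a field, and let $t\in F\setminus\{0,1\}$. Consider the homomorphisms from
$G(\mK)$ to the affine group of $F$ which send each meridian to a map of the form
$u\mapsto tu+(1-t)a$. We call $a$ the {\it color} of the meridian. These homomorphisms form a
vector space under addition of colors. Let $d_t(\mK)$ be its dimension.
A homomorphism is determined by the colors of generators, so $d_t(\mK)\leq\mu(\mK)$.
The group of a connected sum is the product of the two groups amalgamated along a meridian,
and every constant coloring is allowed. Hence $d_t-1$ is non-negative and additive.

If the two generators above have colors $a$ and $a'$, then the relation of $G(\mJ)$ reads
$(t^2-t+1)(a-a')=0$, and that of $G(\mR)$ reads $(t^2+t-1)(a-a')=0$.
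For $t=-1\in\F_3$, the relation $x^2=y^2$ holds automatically, and we obtain
$d_t(\mS)=d_t(\mJ)=2$. For $t\in\F_4\setminus\F_2$, we obtain $d_t(\mR)=d_t(\mJ)=2$.
These two choices give the lower bounds $1+i+k$ and $1+j+k$.
\end{proof}

In particular, $\beta(\mS)=\beta(\mR)=2$ and $b(\mS)=b(\mR)=4$ by \eqref{eq: sharp}.

\subsection{Proof of Theorem~\ref{thm: Morse}}

Both inequalities in \eqref{eq: subadditive} are already strict for the pair $\mS$, $\mR$.

\begin{prop}
\label{prop: small}
The $2$-knot $\mS\cs\mR$ has a bridge trisection of type $(2,3,3)$. In particular,
$\beta(\mS\cs\mR)=2$ and $b(\mS\cs\mR)\leq 6$.
\end{prop}

\begin{proof}
Take a bridge trisection of $\mS$ of type $(2,2,2)$ and a splitting system for it, with nooses
$\xi,\eta$ and meridians $x,y$. Add a small trivial $2$-knot $U$ in $1$-bridge position near
$*$, with standard noose $\zeta$ and meridian $z$. Then $(\eta,\zeta,\xi)$ is
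$(3,3)$-realizable for $\mS\sqcup U$.

By Lemma~\ref{lem: sum with R}, the knot $\mS\cs\mR$ is obtained by surgery along a $1$-handle
joining $\xi$ and $z^{-1}x^2\zeta$. Since $x^2=y^2$, this $1$-handle joins $y^{-2}z\xi$ and
$\zeta$. The word $y^{-2}z$ does not involve $x$. Therefore $(\eta,\zeta,y^{-2}z\xi)$ is
$(3,3)$-realizable by Proposition~\ref{prop: moves}(1), and then $(\eta,\zeta)$ is
$(3,3)$-realizable for $\mS\cs\mR$ by Proposition~\ref{prop: moves}(3). The remaining
assertions follow from (B1), Lemma~\ref{lem: colorings} and \eqref{eq: Euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Morse}]
Put $k=p_1+p_2-1-q$, so that $0\leq k\leq\min\{p_1,p_2\}-1$, and define
\[
\mK_1=k\mS\cs(p_1-1-k)\mJ,\qquad \mK_2=k\mR\cs(p_2-1-k)\mJ.
\]
Then $\beta(\mK_i)\leq p_i$ by \eqref{eq: subadditive}. Moreover, since
\[
\mK_1\cs\mK_2=k(\mS\cs\mR)\cs(q-1-k)\mJ,
\]
Proposition~\ref{prop: small} and \eqref{eq: subadditive} give
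$\beta(\mK_1\cs\mK_2)\leq q$. The three opposite inequalities follow from
Lemma~\ref{lem: colorings}, because $\beta\geq\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

In Proposition~\ref{prop: small}, a disk is removed from only one of the three $4$-balls.
To remove disks from all three at once, we first transfer the relation $x^2=y^2$ to the
meridians of some trivial $2$-knots. The $1$-handle of $\mR$ can then cancel a whole sphere.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $d=n+1$ and $\mK_2=n^2\mR$. By (B2), Lemma~\ref{lem: colorings} and \eqref{eq: sharp}, we
have $b(\mK_2)=3n^2+1$.

We first construct $\mK_1$. The $2$-knot $n\mS$ has a bridge trisection of type $(d,d,d)$.
Amalgamating the groups of consecutive summands along meridians, we obtain
\[
G(n\mS)=\langle x_0,\dots,x_n \mid
x_{k-1}x_kx_{k-1}=x_kx_{k-1}x_k,\ x_{k-1}^2=x_k^2\ \ (1\leq k\leq n)\rangle,
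\]
where $x_k$ is the meridian of a noose $\xi_k$. Let $\mL$ be the split union of $n\mS$ and
trivial $2$-knots $U_k$ for $d\leq k<d^2$, and let $\xi_k$ and $x_k$ be the standard noose and
the meridian of $U_k$. By (B2), the link $\mL$ has a bridge trisection of type
$(d^2,d^2,d^2)$. Put
\[
g=(x_0x_1\cdots x_{d^2-1})^d\in G(\mL),
\]
and let $\mK_1$ be obtained from $\mL$ by surgery along the disjoint $1$-handles
\[
h_k=h(\xi_k,g\xi_{k-d})\qquad (d\leq k<d^2).
\]
Each $h_k$ connects $U_k$ to an earlier component, so $\mK_1$ is a $2$-knot. By
Corollary~\ref{cor: handle}, it has a bridge trisection of type $(d^2,d^2,d^2)$.
By (H2), its group is obtained from $G(\mL)$ by adding the relations
\begin{equation}
\label{eq: shift}
x_k=g\,x_{k-d}\,g^{-1}\qquad (d\leq k<d^2).
\end{equation}

Next we bound the meridional rank. Send $x_k$ to the transposition $(k,\,k+1)$ of the set
$\{0,1,\dots,d^2\}$. This respects the relations of $G(n\mS)$. The product
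$x_0x_1\cdots x_{d^2-1}$ goes to the cycle which takes $k$ to $k+1$ for all $k<d^2$, so
\eqref{eq: shift} is respected as well. We obtain a surjection from $G(\mK_1)$ onto the
symmetric group on $d^2+1$ letters which sends meridians to transpositions. Fewer than $d^2$
transpositions cannot act transitively on these letters, and hence $\mu(\mK_1)\geq d^2$.
Abelianizing $G(\mK_2)$ gives a surjection $G(\mK_1\cs\mK_2)\to G(\mK_1)$ which preserves
meridians, so $\mu(\mK_1\cs\mK_2)\geq d^2$ too.

By \eqref{eq: sharp}, we have $b(\mK_1)=3d^2-2$, and it remains to find a bridge trisection of
$\mK_1\cs\mK_2$ of type $(d^2,d^2,d^2)$. Let $\bar k$ be the largest multiple of $d$ not
exceeding $k$. Since $x_0^2=\cdots=x_{d-1}^2$, induction using \eqref{eq: shift} gives
\begin{equation}
\label{eq: squares}
x_k^2=x_{\bar k}^2\quad\text{in } G(\mK_1)\qquad (0\leq k<d^2).
\end{equation}
Let $I$ be the set of those $k$ with $d\leq k<d^2$ which are not multiples of $d$. It has
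$n^2$ elements. For each $k\in I$, add one more trivial $2$-knot $V_k$, with standard noose
$\zeta_k$ and meridian $z_k$, and write $V$ for their union. By
Lemma~\ref{lem: sum with R}, the knot $\mK_1\cs\mK_2$ is obtained from $\mK_1\sqcup V$ by
surgery along the $1$-handles $h(\xi_k,z_k^{-1}x_k^2\zeta_k)$ for $k\in I$.
By \eqref{eq: squares} and (H1), we may use instead the $1$-handles
\[
h'_k=h(\xi_k,\,z_k^{-1}x_{\bar k}^2\,\zeta_k)\qquad (k\in I).
\]

We take the $h'_k$ to be attached to $\mL\sqcup V$, with cores following the words just
written, and to be disjoint from each other and from all $h_l$. Thus $\mK_1\cs\mK_2$ is
obtained from $\mL\sqcup V$ by surgery along all $h_l$ and $h'_k$, in any order. Let us do the
surgeries along the $h'_k$ first. The core of $h'_k$ crosses the boundary of the ball around
$U_k$ exactly once. The only other small balls which it enters are those around $U_{\bar k}$
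and $V_k$, and $\bar k\notin I$. By (H4), the result of these surgeries is therefore isotopic
to $\mL\sqcup V$ with the spheres $U_k$ $(k\in I)$ deleted. This is again the split union of
$n\mS$ and $d^2-d$ trivial $2$-knots, so it has a bridge trisection of type $(d^2,d^2,d^2)$.
The remaining surgeries, along the $h_l$, preserve this type by Corollary~\ref{cor: handle}.
Hence $b(\mK_1\cs\mK_2)=3d^2-2$.
\end{proof}

\begin{remark}
The minimal bridge trisections found for Theorems~\ref{thm: main} and \ref{thm: stable} all
have $c_1=c_2=c_3$, so the formulas for $b$ remain true if one allows only such bridge
trisections. Also, adding copies of $T$ changes neither the types nor the meridional ranks.
Hence the equality $b(\mK_1\cs\mK_2)=b(\mK_1)$ persists when $\mK_1$ is replaced with
$\mK_1\cs mT$, and additivity fails for orientable surface knots of every genus.
\end{remark}

\end{document}
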